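\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ind}{\mathbf{1}}

\title{A Short Proof of the Asymptotics for Weighted Random Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the sum $S_N=\sum_{i=1}^N C_iX_i$ and the supremum $M_N$ of its partial sums, where the $X_i$ are i.i.d.\ with tail $\Fb$ and mean $\mu$. The number of terms $N\le\infty$ and the weights $C_i\ge0$ are independent of the $X_i$, but may depend on one another in any way. Under hypotheses of intermediate regular variation, Olvera-Cravioto showed that $P(M_N>x)$ and $P(S_N>x)$ are both asymptotic to
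$$E\left[\sum_{i=1}^N\Fb(x/C_i)\right],\qquad\text{to}\qquad P\left(\mu\sum_{i=1}^NC_i>x\right),$$
or to the sum of these two terms, according to the regime. We give one short proof of all three results. It replaces exponential bounds for truncated sums, and the case analysis that goes with them, by an elementary maximal inequality for weighted sums with negative drift. It also weakens the original hypothesis $E[|X_1|^{1+\epsilon}]<\infty$ to $E[|X_1|]<\infty$.

\medskip
\noindent\emph{Keywords:} Weighted random sums; one big jump; intermediate regular variation; maximal inequality; Lyapunov function

\smallskip
\noindent\emph{Mathematics Subject Classification:} Primary 60G50; Secondary 60F10, 60E15, 60G70
\end{abstract}

\section{Introduction}

The discounted losses of an insurer, the solution of an autoregressive equation, and the right-hand side of the fixed-point equation for PageRank can all be written as $S_N=\sum_{i=1}^NC_iX_i$. Here the $X_i$ are independent and identically distributed (i.i.d.), with tail $\Fb(x)=P(X_1>x)$ and mean $\mu$, and they are independent of the nonnegative vector $(N,C_1,C_2,\dots)$. When the tails are heavy, there are two natural ways for such a sum to exceed a high level $x$: a single term $C_iX_i$ may exceed $x$, or the total weight $Z_N=\sum_{i=1}^NC_i$ may be so large that $\mu Z_N>x$. This suggests that
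\begin{equation}\label{eq:intro}
P(M_N>x)\sim P(S_N>x)\sim E\left[\sum_{i=1}^N\Fb(x/C_i)\right]+P(\mu Z_N>x),
\end{equation}
where $M_N=\sup_{1\le k<N+1}\sum_{i=1}^kC_iX_i$. All asymptotic relations in this paper refer to $x\to\infty$, and $f\sim g$ means that $f/g\to1$.

For a deterministic number of terms, finite or infinite, the first term in \eqref{eq:intro} was identified in \cite{RW,WT,ZSW}, among other papers, and series with predictable coefficients were treated in \cite{HS}. For unit weights and random $N$, both terms were obtained by Denisov, Foss and Korshunov \cite{DFK}. Olvera-Cravioto \cite{OC} joined the two settings. She proved \eqref{eq:intro} for intermediate regularly varying tails and an arbitrarily dependent vector $(N,C_1,C_2,\dots)$, in three theorems that correspond to the first term dominating, both terms being kept, and the second term dominating. Later papers study dependent summands \cite{DL}, identically distributed weights independent of $N$ \cite{YSH}, and weights without moment conditions \cite{GKPWX}. We know of no other proof of the theorems of \cite{OC} in their full generality.

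The proof in \cite{OC} rests on a Nagaev-type exponential inequality for truncated sums. It uses several moving thresholds, of orders $x^{1-\nu}$, $x/\log x$ and $x/\sqrt{\log x}$, and it separates cases by the number of large summands, the size of $Z_N$ and the sign of $\mu$. It requires $E[|X_1|^{1+\epsilon}]<\infty$, and a remark in \cite{OC} suggests that another method might need only a finite mean.

We give such a method. Its main step is the following observation: if $E[Y]<0$ and $\phi(s)=\min\{s^+,1\}^p$ with $p\ge1$, then there is a constant $L$ such that
$$E[\phi(s+cY)]\le\phi(s)+E[\phi(2c\max\{Y,L\})]\qquad\text{for all } s\in\mathbb{R},\ c\ge0 .$$
The error term does not depend on the position $s$, so it can be summed along any sequence of weights. This bounds the tail of the maximum up to a constant factor, and a first-passage argument reduces the factor to one. The lower bound follows from Markov's inequality. Apart from textbook probability, we use only the Potter bounds \eqref{eq:potter}.

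Several ingredients are borrowed. The reduction to negative drift by subtracting a constant from the $X_i$ is used for unit weights by Foss and Zachary \cite{FZ} and in \cite{DFK}, whose strategy is the closest to ours. There it is combined with the uniform asymptotics of Korshunov \cite{Kor} for the maximum of $n$ steps of a random walk, which give a bound of the form $Kn\Fb(x)$. Lemma~\ref{L.Uniform} is a weighted counterpart of that bound. Powers are classical Lyapunov functions (see \cite{MPW}), and supermartingales have been applied to the maxima of heavy-tailed random walks in \cite{BG,DW}. The first-passage argument is the one behind the inequality of Hoffmann-J{\o}rgensen \cite{HJ}, and Lemma~\ref{L.Z} uses the usual truncation proof of the weighted weak law of large numbers (cf.\ \cite{JOP}). From \cite{OC} we keep the division of the lower bound into two events, and the use of Potter bounds and dominated convergence to average over the weights. Our contribution is the maximal inequality of Lemma~\ref{L.Max} and the short route from it to \eqref{eq:intro}.

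Section~\ref{S.Main} states the theorems. Sections~\ref{S.Upper} and~\ref{S.Lower} bound the tail of $M_N$ from above and that of $S_N$ from below, and Section~\ref{S.Proofs} matches the two bounds.

\section{Main Results}\label{S.Main}

We first recall two notions from the theory of regular variation.

\begin{mydef}
A positive nonincreasing function $A$, defined for all large $x$, is \emph{intermediate regularly varying}, written $A\in IR$, if
$$\lim_{\delta\downarrow0}\limsup_{x\to\infty}\frac{A((1-\delta)x)}{A(x)}=1 .$$
\end{mydef}

This class is closed under addition, and its members satisfy $A(\lambda x)=O(A(x))$ for every fixed $\lambda>0$.

\begin{mydef}
The lower and upper \emph{Matuszewska indices} of a distribution tail $\Hb\in IR$ are
$$\alpha_h=\lim_{\lambda\to\infty}\frac{-1}{\log\lambda}\log\limsup_{x\to\infty}\frac{\Hb(\lambda x)}{\Hb(x)},\qquad
\beta_h=\lim_{\lambda\to\infty}\frac{-1}{\log\lambda}\log\liminf_{x\to\infty}\frac{\Hb(\lambda x)}{\Hb(x)} .$$
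For tails called $\Fb$ and $\Gb$ we use the subscripts $f$ and $g$.
\end{mydef}

One has $0\le\alpha_h\le\beta_h<\infty$. The Potter bounds \cite[Proposition 2.2.1]{BGT} state that for any $a<\alpha_h$ and $b>\beta_h$ there are $K,x_0>0$ such that
\begin{equation}\label{eq:potter}
K^{-1}\lambda^{-b}\le\frac{\Hb(\lambda x)}{\Hb(x)}\le K\lambda^{-a},\qquad \lambda\ge1,\ x\ge x_0 .
\end{equation}

The following setting is fixed for the rest of the paper. The real random variables $X_1,X_2,\dots$ are i.i.d., with tail $\Fb$, $E[|X_1|]<\infty$ and mean $\mu$. They are independent of the nonnegative vector $(N,C_1,C_2,\dots)$, in which $N\in\mathbb{N}\cup\{\infty\}$. The total weight $Z_N$ is a.s.\ finite and has tail $\Gb(x)=P(Z_N>x)$. We exclude the trivial case where $Z_N=0$ a.s., and we read $\Fb(x/0)$ as $0$.

\begin{mydef}
Let $\Hb\in IR$ be a distribution tail with $\alpha_h>0$. The weights are \emph{admissible for $\Hb$} if, for some $0<\epsilon<\alpha_h$,
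$$E\left[\sum_{i=1}^NC_i^{\beta_h+\epsilon}\right]<\infty,\qquad\text{and either}\quad E\left[\sum_{i=1}^NC_i^{\alpha_h-\epsilon}\right]<\infty\quad\text{or}\quad E[N]<\infty .$$
\end{mydef}

In the first theorem, only the large summands contribute.

\begin{thm}\label{T.One}
Let $\Fb\in IR$ with $\alpha_f>0$, and let the weights be admissible for $\Fb$. Assume one of the following:
\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $\mu<0$;
\item $\mu=0$ and $\Gb(x)=O(\Fb(x))$;
\item $\mu>0$ and $\Gb(x)=o(\Fb(x))$.
\end{enumerate}
Then
$$P(M_N>x)\sim P(S_N>x)\sim E\left[\sum_{i=1}^N\Fb(x/C_i)\right].$$
\end{thm}

The second theorem makes no comparison between $\Fb$ and $\Gb$, and keeps both terms of \eqref{eq:intro}.

\begin{thm}\label{T.Two}
Let $\Fb\in IR$ with $\alpha_f>0$, and let the weights be admissible for $\Fb$. If $\mu>0$ and $\Gb\in IR$, then
$$P(M_N>x)\sim P(S_N>x)\sim E\left[\sum_{i=1}^N\Fb(x/C_i)\right]+P(Z_N>x/\mu).$$
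\end{thm}

In the third theorem the total weight has the heavier tail, and $\Fb$ needs no regularity.

\begin{thm}\label{T.Three}
Let $\Gb\in IR$ with $\alpha_g>0$, and let the weights be admissible for $\Gb$. If $\mu>0$ and $\Fb(x)=o(\Gb(x))$, then
$$P(M_N>x)\sim P(S_N>x)\sim P(Z_N>x/\mu).$$
\end{thm}

\noindent{\bf Remark:} These are the three theorems of \cite[Section 2]{OC}, with the hypothesis $E[|X_1|^{1+\epsilon}]<\infty$ weakened to $E[|X_1|]<\infty$. They now cover, for example, the right tail $\Fb(x)\sim x^{-1}(\log x)^{-2}$ and any integrable left tail.

\section{The upper bound}\label{S.Upper}

To treat the three theorems together, we measure all errors against a reference tail $\Hb$, which will be either $\Fb$ or $\Gb$.

\begin{assumption}\label{A.Main}
$\Hb\in IR$ is a distribution tail with $\alpha_h>0$, the weights are admissible for $\Hb$, and $\Fb(x)=O(\Hb(x))$.
\end{assumption}

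We set $C_i=0$ for $i>N$, so that sums and suprema may run over all indices. For $x>0$ this does not change the event $\{M_N>x\}$. We write $P_C$ and $E_C$ for probability and expectation given $(N,C_1,C_2,\dots)$. Since $E_C[\sum_iC_i|X_i|]=Z_NE[|X_1|]<\infty$, the series $S_N$ converges absolutely a.s. The symbols $\vee$ and $\wedge$ stand for maximum and minimum. Constants $K$ may change from line to line, but they never depend on $x$ or on the values taken by the weights.

Under Assumption~\ref{A.Main}, put $b=\beta_h+\epsilon$. Put $a=0$ if $E[N]<\infty$, and $a=\alpha_h-\epsilon$ otherwise. Let $w(c)=c^a\vee c^b$ for $c>0$, let $w(0)=0$, and define
$$W=\sum_iw(C_i),\qquad r(x)=\sum_i\Fb(x/C_i),\qquad R(x)=E[r(x)].$$
Admissibility gives $E[W]<\infty$. We record three consequences of \eqref{eq:potter}. First,
\begin{equation}\label{eq:scale}
\Hb(x/c)\le Kw(c)\Hb(x),\qquad c>0,\ x\ge x_0 .
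\end{equation}
For $c\le x/x_0$ this restates \eqref{eq:potter}. For larger $c$ it follows from the case $c=x/x_0$, because $\Hb\le1\le K\Hb(x_0)$ and $w$ is nondecreasing. Second, since $\Fb\le K\Hb$ on $(0,\infty)$,
\begin{equation}\label{eq:r}
r(x)\le KW\Hb(x),\qquad x\ge x_0 .
\end{equation}
Third, \eqref{eq:potter} with an exponent in $(\beta_h,b)$ shows that $x^{-b}=o(\Hb(x))$. Hence, for each fixed $\eta>0$,
\begin{equation}\label{eq:bigC}
\sum_iP(C_i>\eta x)\le(\eta x)^{-b}E[W]=o(\Hb(x)).
\end{equation}

We begin with the maximal inequality. It concerns deterministic weights and makes no assumption on the shape of the tail.

\begin{lem}\label{L.Max}
Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ and integrable, with $E[Y]<0$. Let $p\ge1$ and $\phi(s)=(s^+\wedge1)^p$. There is a constant $L>0$ such that, with $V=2(Y\vee L)$,
$$P\left(\sup_{k}\sum_{i=1}^kc_iY_i>x\right)\le\sum_iE[\phi(c_iV/x)]$$
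for all $x>0$ and all numbers $c_1,c_2,\ldots\ge0$.
\end{lem}

\begin{proof}
The function $g(u)=((1+u)^+\wedge2)^p$ is Lipschitz, with $g(0)=1$ and $g'(0)=p$. By dominated convergence, $(E[g(tY)]-1)/t\to pE[Y]<0$ as $t\downarrow0$. We can therefore choose $L$ so that $E[g(tY)]\le1$ for $0\le t\le1/L$. We claim that
\begin{equation}\label{eq:drift}
E[\phi(s+cY)]\le\phi(s)+E[\phi(cV)],\qquad s\in\mathbb{R},\ c\ge0 .
\end{equation}
This is clear if $s\ge1$, since then $\phi(s)=1$. It is also clear if $s\le cL$, since then $s+cY\le cV$. Suppose that $cL<s<1$. On $\{cY>s\}$ we again have $s+cY\le cV$, while on $\{cY\le s\}$ we have $((s+cY)^+)^p=\phi(s)g(cY/s)$. Thus
$$\phi(s+cY)\le\phi(s)g(cY/s)+\phi(cV),$$
and \eqref{eq:drift} follows because $c/s<1/L$.

By rescaling the $c_i$ we may take $x=1$. Let $T_k=\sum_{i\le k}c_iY_i$ and $\tau=\inf\{k:T_k>1\}$. By \eqref{eq:drift}, the process $\phi(T_k)-\sum_{i\le k}E[\phi(c_iV)]$ is a supermartingale started at $0$. Optional stopping gives
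$$P(\tau\le n)\le E[\phi(T_{\tau\wedge n})]\le\sum_{i\le n}E[\phi(c_iV)],$$
and we let $n\to\infty$.
\end{proof}

When $p$ is large, each term of this bound is controlled by \eqref{eq:scale}.

\begin{lem}\label{L.Uniform}
Let Assumption~\ref{A.Main} hold, and fix $m\ge0$ with $m>\mu$. There is a constant $K$ such that, for all $x\ge x_0$ and all numbers $c_1,c_2,\ldots\ge0$,
$$P\left(\sup_{k}\sum_{i=1}^kc_i(X_i-m)>x\right)\le K\Hb(x)\sum_iw(c_i).$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{L.Max} with $Y_i=X_i-m$ and $p=b+1$. Since $P(V>t)\le\Fb(t/2)$ for $t\ge2L$, we have $P(V>t)\le K\Hb(t)$ for all $t>0$. For $c>0$, \eqref{eq:scale} then gives
$$E[\phi(cV/x)]=\int_0^1pu^{b}P(V>ux/c)\,du\le K\Hb(x)\int_0^1u^bw(c/u)\,du\le K\Hb(x)w(c),$$
where the last step uses $w(c/u)\le u^{-b}w(c)$ for $0<u\le1$. Terms with $c_i=0$ vanish.
\end{proof}

We can now prove the sharp upper bound. If no summand exceeds $x$, then the walk with negative drift has to rise by $\delta x$ twice in order to pass $(1+2\delta)x$, and Lemma~\ref{L.Uniform} applies to each rise.

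\begin{prop}\label{P.Upper}
Let Assumption~\ref{A.Main} hold, and fix $0<\delta<1$ and $m\ge0$ with $m>\mu$. Then
$$P(M_N>(1+3\delta)x)\le R(x)+P(mZ_N>x)+o(\Hb(x)).$$
\end{prop}

\begin{proof}
Let $T_k=\sum_{i\le k}C_i(X_i-m)$ and $T^*=\sup_{k\ge0}T_k$. We apply Lemma~\ref{L.Uniform} to the weights $C_{j+1},C_{j+2},\dots$ and use $\Hb(\delta x)=O(\Hb(x))$. For $x\ge x_0/\delta$ and all $j\ge0$, this gives
\begin{equation}\label{eq:rise}
P_C\left(\sup_{k>j}(T_k-T_j)>\delta x\right)\le Q_x:=1\wedge\big(KW\Hb(x)\big).
\end{equation}
Let $\tau=\inf\{k:T_k>\delta x\}$. Suppose that $T^*>(1+2\delta)x$ and that $C_iX_i\le x$ for all $i$. Then $\tau<\infty$ and $T_\tau\le(1+\delta)x$, so $\sup_{k>\tau}(T_k-T_\tau)>\delta x$. Under $P_C$, the event $\{\tau=j\}$ is independent of the increments after time $j$. Therefore
\begin{equation}\label{eq:square}
P_C(T^*>(1+2\delta)x)\le r(x)+\sum_{j\ge1}P_C(\tau=j)\,Q_x\le r(x)+Q_x^2 ,
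\end{equation}
where the last step is \eqref{eq:rise} with $j=0$.

Since $M_N\le T^*+mZ_N$, the event $\{M_N>(1+3\delta)x\}$ is contained in
$$\{T^*>(1+2\delta)x\}\ \cup\ \{mZ_N>x\}\ \cup\ \{T^*>\delta x,\ mZ_N>\delta x\}.$$
By \eqref{eq:rise} and \eqref{eq:square}, its probability exceeds $R(x)+P(mZ_N>x)$ by at most
$$E\left[Q_x^2+Q_x\Ind(mZ_N>\delta x)\right]\le K\Hb(x)\,E\left[W\big(Q_x+\Ind(mZ_N>\delta x)\big)\right].$$
The last integrand is at most $2W$ and tends to $0$ a.s., so its expectation tends to $0$.
\end{proof}

\section{The lower bound}\label{S.Lower}

Each term of \eqref{eq:intro} comes from its own event. The first lemma treats one large summand together with a small total weight.

\begin{lem}\label{L.Jump}
Let Assumption~\ref{A.Main} hold, and fix $0<\delta<1$. Then
$$P\left(S_N>(1-\delta)x,\ Z_N\le\sqrt x\right)\ge R(x)-o(\Hb(x)).$$
\end{lem}

\begin{proof}
The events $B_i=\{C_iX_i>x,\ \sum_{j\ne i}C_j|X_j|\le\delta x\}$ are disjoint, and each of them implies $S_N>(1-\delta)x$. On $\{Z_N\le\sqrt x\}$, conditional independence and Markov's inequality give
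$$P_C(B_i)\ge\Fb(x/C_i)\left(1-\frac{E[|X_1|]}{\delta\sqrt x}\right).$$
Summing over $i$ and taking expectations, we find that the probability in the statement is at least
$$R(x)-E\left[r(x)\Ind(Z_N>\sqrt x)\right]-\frac{E[|X_1|]}{\delta\sqrt x}\,R(x).$$
Both subtracted terms are $o(\Hb(x))$, by \eqref{eq:r} and dominated convergence.
\end{proof}

The second lemma treats a large total weight. By \eqref{eq:bigC} we may assume that no single weight is large, and then the weak law of large numbers applies.

\begin{lem}\label{L.Z}
Let Assumption~\ref{A.Main} hold, and fix $0<\delta<1$. Then
$$P(S_N>(1-\delta)x,\ \mu Z_N>x)\ge(1-\delta)P(\mu Z_N>x)-o(\Hb(x)).$$
\end{lem}

\begin{proof}
There is nothing to prove unless $\mu>0$. For $\ell>0$, write $X_i-\mu$ as the sum of the centered versions of $X_i\Ind(|X_i|\le\ell)$ and $X_i\Ind(|X_i|>\ell)$. Estimating the first weighted sum in $L^2$ and the second in $L^1$, we get
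$$E_C\left[|S_N-\mu Z_N|\right]\le\ell\Big(\sum_iC_i^2\Big)^{1/2}+2Z_NE\left[|X_1|\Ind(|X_1|>\ell)\right].$$
On the event $D=\{\mu Z_N>x,\ \sup_iC_i\le\eta x\}$ we have $\sum_iC_i^2\le\eta\mu Z_N^2$. We can thus choose first $\ell$ and then $\eta>0$, both independent of $x$, so that the right-hand side is at most $\delta^2\mu Z_N$ on $D$. On $D$, Markov's inequality now gives
$$P_C(S_N\le(1-\delta)x)\le P_C(|S_N-\mu Z_N|\ge\delta\mu Z_N)\le\delta .$$
The probability in the statement is therefore at least $(1-\delta)P(D)$, and $P(D)\ge P(\mu Z_N>x)-o(\Hb(x))$ by \eqref{eq:bigC}.
\end{proof}

For large $x$ the events $\{Z_N\le\sqrt x\}$ and $\{\mu Z_N>x\}$ are disjoint, so the two bounds can be added:
\begin{equation}\label{eq:lower}
P(S_N>(1-\delta)x)\ge R(x)+(1-\delta)P(\mu Z_N>x)-o(\Hb(x)).
\end{equation}

\section{Proofs of the main theorems}\label{S.Proofs}

It remains to remove the parameters $\delta$ and $m$. The first lemma transfers properties of $\Fb$ to $R$.

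\begin{lem}\label{L.R}
Let Assumption~\ref{A.Main} hold.
\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item If $\Hb=\Fb$, then $\Fb(x)=O(R(x))$ and $R\in IR$.
\item If $\Fb(x)=o(\Hb(x))$, then $R(x)=o(\Hb(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $i$ and $c>0$ with $P(C_i>c)>0$. Then $R(x)\ge P(C_i>c)\Fb(x/c)$, which gives the first claim. Given $\eta>0$, choose $\delta,t_0>0$ such that $\Fb((1-\delta)t)\le(1+\eta)\Fb(t)$ for $t\ge t_0$. By \eqref{eq:bigC} and the first claim,
$$R((1-\delta)x)\le(1+\eta)R(x)+\sum_iP(C_i>x/t_0)=(1+\eta+o(1))R(x).$$
Since $R$ is nonincreasing, it follows that $R\in IR$.

(b) Given $\eta>0$, choose $t_0>0$ such that $\Fb(t)\le\eta\Hb(t)$ for $t\ge t_0$. The same splitting, together with \eqref{eq:scale}, gives $R(x)\le\eta KE[W]\Hb(x)+o(\Hb(x))$, where $K$ does not depend on $\eta$.
\end{proof}

The second lemma says when the upper and lower bounds match.

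\begin{lem}\label{L.Match}
Let Assumption~\ref{A.Main} hold. Suppose that $A\in IR$ satisfies $\Hb(x)=O(A(x))$, $A(x)\sim R(x)+P(\mu Z_N>x)$, and
\begin{equation}\label{eq:gap}
\inf_{m\ge0,\ m>\mu}\ \limsup_{x\to\infty}\frac{P(mZ_N>x)-P(\mu Z_N>x)}{A(x)}=0 .
\end{equation}
Then $P(M_N>x)\sim P(S_N>x)\sim A(x)$.
\end{lem}

\begin{proof}
Fix $0<\delta<1$. Proposition~\ref{P.Upper} and \eqref{eq:gap} give $P(M_N>(1+3\delta)x)\le(1+o(1))A(x)$, and \eqref{eq:lower} gives $P(S_N>(1-\delta)x)\ge(1-\delta-o(1))A(x)$. After rescaling $x$, we obtain
$$(1-\delta-o(1))\,A\Big(\frac{x}{1-\delta}\Big)\le P(S_N>x)\le P(M_N>x)\le(1+o(1))\,A\Big(\frac{x}{1+3\delta}\Big).$$
Divide by $A(x)$, let $x\to\infty$ and then $\delta\downarrow0$, and use $A\in IR$.
\end{proof}

Each theorem now follows from Lemma~\ref{L.Match} by a choice of $\Hb$ and $A$.

\begin{proof}[Proof of Theorem~\ref{T.One}]
Take $\Hb=\Fb$ and $A=R$. By Lemma~\ref{L.R}(a), $A\in IR$ and $\Fb(x)=O(A(x))$. In all three cases $P(\mu Z_N>x)=o(\Fb(x))$, so only \eqref{eq:gap} has to be checked. In case (a), take $m=0$. In case (c), any $m>\mu$ gives $P(mZ_N>x)=o(\Fb(x/m))=o(\Fb(x))$. In case (b), \eqref{eq:potter} gives, for $0<m\le1$ and large $x$,
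$$P(mZ_N>x)\le K\Fb(x/m)\le Km^{\alpha_f/2}\,\Fb(x),$$
with $K$ independent of $m$, and we let $m\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Two}]
Take $\Hb=\Fb$ and $A(x)=R(x)+\Gb(x/\mu)$. By Lemma~\ref{L.R}(a), $\Fb(x)=O(A(x))$, and $A$ is a sum of two functions in $IR$. The ratio in \eqref{eq:gap} is at most $\Gb(x/m)/\Gb(x/\mu)-1$. Since $\Gb\in IR$, its upper limit tends to $0$ as $m\downarrow\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Three}]
Take $\Hb=\Gb$ and $A(x)=\Gb(x/\mu)$. Then $A\in IR$ and $\Gb(x)=O(A(x))$, and Lemma~\ref{L.R}(b) gives $R(x)=o(A(x))$. Condition \eqref{eq:gap} holds exactly as in the preceding proof.
\end{proof}

\end{document}
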